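\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Su}{\mathcal S^1}
\newcommand{\Om}{\Omega}
\newcommand{\ho}{\mathbb A^{\mathrm{hom}}}
\newcommand{\Tf}{T\!f_{\mathrm{hom}}}
\newcommand{\Fh}{F_{\mathrm{hom}}}
\newcommand{\Fs}{\mathscr F}
\newcommand{\GL}{G\!L_\e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\flt}{\mathrm{flat}}
\newcommand{\fla}{\stackrel{\mathrm{flat}}{\longrightarrow}}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Topological singularities by averaging over scales]{Topological singularities in periodic media:\\ a proof by averaging over scales}
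\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Alicandro, Braides, Cicalese, De Luca and Piatnitski on the $\Gamma$-limit, in the $|\log\e|$ regime, of Ginzburg-Landau and core-radius energies with rapidly oscillating periodic coefficients. One argument covers both models and all relations between the core size and the period. It uses no ball construction and no earlier result on vortices. Plancherel's theorem provides a mollification radius at which a configuration has a bounded number of vortices, and Fatou's lemma, applied in the logarithm of the distance from these vortices, reduces the lower bound to homogenization on a fixed annulus.

\vskip5pt
\noindent\textsc{AMS subject classifications:} 49J45, 35Q56, 35B27, 74Q05.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Vortices in superconductors and screw dislocations in crystals store their energy over all the length scales between the size $\e$ of the core and the size of the sample. In a homogeneous medium these scales contribute equally, and a vortex costs a multiple of $|\log\e|$. The mathematical theory goes back to \cite{BBH}. Sharp lower bounds for arbitrary configurations were obtained in \cite{J,S} through the \emph{ball construction}, and the compactness of the Jacobians and the $\Gamma$-limit in \cite{JS,ABO} (see also \cite{SS}).

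In a medium with period $\delta$ the scales no longer contribute equally. Those above $\delta$ see the homogenized material, and those below $\delta$ see the value of the coefficient at the centre of the vortex. This picture was turned into a $\Gamma$-convergence theorem by Alicandro, Braides, Cicalese, De Luca and Piatnitski \cite{ABCDP}. We refer to \cite{BB,B} for related problems in which concentration and oscillations interact. The purpose of this paper is to give a simpler proof of the results of \cite{ABCDP}, which we now state.

Let $\Om\subset\R^2$ be a bounded open set with Lipschitz boundary. Let $X(\Om)$ be the set of finite sums $\mu=\sum_kz_k\delta_{x_k}$, with distinct $x_k\in\Om$ and $z_k\in\Z\setminus\{0\}$. We assume that $\delta=\delta_\e\to0$ and that the limit
\[
\lambda:=\lim_{\e\to0}\min\Bigl\{1,\frac{|\log\delta_\e|}{|\log\e|}\Bigr\}\in[0,1]
\]
exists. Let $a:\R^2\to[\alpha,\beta]\subset(0,+\infty)$ be measurable and $(0,1)^2$-periodic. We set $a_0:=\essinf a$ and define the symmetric matrix $\ho$ by
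\[
\langle\ho\xi,\xi\rangle:=\inf\Bigl\{\int_{(0,1)^2}a(y)|\xi+\nabla\varphi|^2\ud y:\ \varphi\in W^{1,\infty}_{\rm per}((0,1)^2)\Bigr\}.
\]
The Ginzburg-Landau energy of $v\in H^1(\Om;\R^2)$ is
\[
\GL(v):=\int_\Om a\Bigl(\frac x{\delta_\e}\Bigr)|\nabla v|^2\ud x+\frac1{\e^2}\int_\Om W(|v|)\ud x,
\]
where $W$ is continuous on $[0,+\infty)$, $W(1)=0$, and $W(\tau)\ge c\min\{1,(1-\tau)^2\}$ for some $c>0$. This includes $W(\tau)=(1-\tau^2)^2$ and the more general potentials of \cite[Section 6.2]{ABCDP}. Flat convergence and the Jacobian $Jv$ are recalled in Section \ref{sec:not}.

\begin{theorem}\label{thm:gl}
Let $c_\lambda:=2\pi\bigl((1-\lambda)a_0+\lambda\sqrt{\det\ho}\bigr)$.
\begin{itemize}
\item[(i)] (Compactness) If $\GL(v_\e)\le C|\log\e|$, then a subsequence satisfies $Jv_\e\fla\pi\mu$ for some $\mu\in X(\Om)$.
\item[(ii)] ($\Gamma$-liminf inequality) If $Jv_\e\fla\pi\mu$ with $\mu\in X(\Om)$, then
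\[
\liminf_{\e\to0}\frac{\GL(v_\e)}{|\log\e|}\ge c_\lambda|\mu|(\Om).
\]
\item[(iii)] ($\Gamma$-limsup inequality) For every $\mu\in X(\Om)$ there are $v_\e$ with $Jv_\e\fla\pi\mu$ and
\[
\limsup_{\e\to0}\frac{\GL(v_\e)}{|\log\e|}\le c_\lambda|\mu|(\Om).
\]
\end{itemize}
\end{theorem}

The core-radius approach allows for more general densities. Let $f:\R^2\times\R^{2\times2}\to[0,+\infty)$ be a Carath\'eodory function which is $(0,1)^2$-periodic in $y$, is homogeneous of degree $2$ in $M$, and satisfies $\alpha|M|^2\le f(y,M)\le\beta|M|^2$. No convexity is required. We call $f$ \emph{isotropic} if $f(y,M)=a(y)|M|^2$, and we set
\[
F_\eta(v;U):=\int_Uf\Bigl(\frac x\eta,\nabla v\Bigr)\ud x .
\]
Let $X_\e(\Om)$ consist of those $\mu=\sum_kz_k\delta_{x_k}\in X(\Om)$ for which the open discs $B_{2\e}(x_k)$ are pairwise disjoint and contained in $\Om$. For such $\mu$ we write $\Om_\e(\mu):=\Om\setminus\bigcup_k\overline B_\e(x_k)$ and
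\[
\Fs_\e(\mu):=\inf\bigl\{F_{\delta_\e}(w;\Om_\e(\mu)):\ w\in H^1(\Om_\e(\mu);\Su),\ \deg(w,\partial B_\e(x_k))=z_k\text{ for all }k\bigr\}.
\]
Throughout the paper we assume that
\begin{equation}\label{cases}
f\text{ is isotropic,}\qquad\text{or}\qquad\lambda=1,
\end{equation}
and terms carrying the factor $1-\lambda$ are understood to be absent when $\lambda=1$. The limit energy is
\[
\Fs_0(\mu):=\lambda\sum_k\Psi(z_k)+2\pi(1-\lambda)a_0|\mu|(\Om),
\]
where $\Psi(z)$, defined in Section \ref{sec:eff}, is the relaxed cost of a singularity of degree $z$ in the homogenized medium. For isotropic $f$ we have $\Fs_0(\mu)=c_\lambda|\mu|(\Om)$ by Proposition \ref{prop:psi}.

\begin{theorem}\label{thm:cr}
Assume \eqref{cases}.
\begin{itemize}
\item[(i)] (Compactness) If $\mu_\e\in X_\e(\Om)$ and $\Fs_\e(\mu_\e)\le C|\log\e|$, then a subsequence satisfies $\mu_\e\fla\mu$ for some $\mu\in X(\Om)$.
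\item[(ii)] ($\Gamma$-liminf inequality) If $\mu_\e\in X_\e(\Om)$ and $\mu_\e\fla\mu\in X(\Om)$, then
\[
\liminf_{\e\to0}\frac{\Fs_\e(\mu_\e)}{|\log\e|}\ge\Fs_0(\mu).
\]
\item[(iii)] ($\Gamma$-limsup inequality) For every $\mu\in X(\Om)$ there are $\mu_\e\in X_\e(\Om)$ with $\mu_\e\fla\mu$ and
\[
\limsup_{\e\to0}\frac{\Fs_\e(\mu_\e)}{|\log\e|}\le\Fs_0(\mu).
\]
\end{itemize}
\end{theorem}

These two statements contain Theorems 0.1--0.6 of \cite{ABCDP}, where the cases $\limsup\delta_\e/\e<+\infty$ (which forces $\lambda=1$) and $\lambda<1$ are treated separately. They also cover the remaining case, in which $\lambda=1$ and $\delta_\e/\e$ is unbounded.

The difficulty lies in the lower bound. A configuration of logarithmic energy may contain about $|\log\e|$ vortices, whereas homogenization can be applied only on thick annuli. In \cite{ABCDP} a refined ball construction is run, a time interval free of mergings is selected, the phase is extended into the balls of degree zero, and annuli are built around the remaining balls. The Ginzburg-Landau model is reduced to this setting by a coarea and covering argument. We replace these steps by two averages over the scales.

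The first average is Plancherel's identity for the mollifications $v_r$ of a map $v$,
\[
\int_0^\infty\frac{\|v-v_r\|_2^2}{r^2}\,\frac{\ud r}r=\mathrm{const}\cdot\|\nabla v\|_2^2 .
\]
The right-hand side is $O(|\log\e|)$, so the integrand is \emph{bounded} for some $r$ between any two powers of $\e$. For this $r$, a bounded number of discs of radius $r$ covers the set where $|v_r|\le1/2$. This locates the vortices and proves compactness (Section \ref{sec:moll}).

The second average is over the annuli of radii $\e^t$ and $R\e^t$ around these vortices. By Fatou's lemma it suffices to consider one value of $t$ at a time, and then only sequences of \emph{bounded} energy on a fixed annulus matter. Their weak limits are $\Su$-valued, so clusters of degree zero disappear in the limit and need not be removed (Section \ref{sec:liminf}).

Apart from standard facts on Sobolev spaces and degree, the only result that we quote is periodic homogenization on a fixed domain (Theorem \ref{thm:hom}), which is also the starting point of \cite{ABCDP}.

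We close with the origin of the ideas. The effective energies of Section \ref{sec:eff}, the grouping of vortices by the exponents of their mutual distances, and the plan of the upper bound come from \cite{ABCDP}. Estimates like the one in Proposition \ref{prop:moll} are known consequences of the ball construction \cite{JS,SS}; our contribution there is the proof. The counting of bad discs is that of \cite{BBH}. Regularizing a map before locating its vortices is an idea of Almeida and Bethuel \cite{AB}, and bounding the potential energy by averaging over a length parameter is in the spirit of Struwe \cite{St}. Local averages are used to estimate degrees in \cite{BBM}, and good scales are selected among logarithmically many in \cite{CGM}.

\section{Notation and preliminary results}\label{sec:not}

\noindent{\bf Basic notation.}
We write $L:=|\log\e|$ and always take $\e$ small. Constants $C,c>0$ do not depend on $\e$, and subsequences are not relabelled. We set $A_{r,R}(x):=B_R(x)\setminus\overline B_r(x)$ and omit the centre when it is $0$. We identify $\R^2$ with $\mathbb C$, and write $x^\perp:=ix$ and $e^{i\theta}:=x/|x|$. By homogeneity and periodicity,
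\begin{equation}\label{scal}
F_\eta(v;x_0+rU)=F_{\eta/r}\bigl(v(x_0+r\,\cdot);U\bigr)\qquad\text{for }r>0,\ x_0\in\eta\Z^2 .
\end{equation}

\medskip\noindent{\bf Flat convergence.}
The norm $\|T\|_\flt$ is the supremum of $\langle T,\phi\rangle$ over the Lipschitz functions $\phi$ with compact support in $\Om$ and $\|\phi\|_\infty+\mathrm{Lip}(\phi)\le1$. We denote convergence in this norm by $\fla$. If $\nu_\e\in X(\Om)$ have bounded total variation, then along a subsequence
\begin{equation}\label{atoms}
\nu_\e=\sum_{l=1}^Nd_l\delta_{x^l_\e},\qquad x^l_\e\to x^l\in\overline\Om,\qquad\nu_\e\fla\sum_{l:\,x^l\in\Om}d_l\delta_{x^l}\in X(\Om),
\end{equation}
with $N$ and $d_l$ independent of $\e$.

\medskip\noindent{\bf Jacobian, current, degree.}
For $v\in H^1(\Om;\R^2)$ let $Jv:=\det\nabla v$ and $j(v):=v\wedge\nabla v=v^1\nabla v^2-v^2\nabla v^1$. Note that $Jv=0$ a.e.\ on $\{|v|=1\}$. For test functions $\phi$ as above,
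\begin{equation}\label{curl}
\int\phi\,Jv\ud x=-\frac12\int j(v)\cdot\nabla^\perp\phi\ud x .
\end{equation}
Since $j(u)-j(v)=(u-v)\wedge\nabla(u+v)+\nabla(v\wedge u)$, this gives
\begin{equation}\label{stab}
\|Ju-Jv\|_\flt\le C\|u-v\|_{L^2(\Om)}\bigl(\|\nabla u\|_{L^2(\Om)}+\|\nabla v\|_{L^2(\Om)}\bigr).
\end{equation}
Every $w\in H^1(A_{r,R};\Su)$ can be written as $w=e^{i(z\theta+\varphi)}$ with $\varphi\in H^1(A_{r,R})$, where $z=\deg w\in\Z$ is the degree of $w$ on each circle centred at $0$ (see \cite{BZ}). Thus $j(w)=z\nabla\theta+\nabla\varphi$, and polar coordinates give
\begin{gather}
\int_{A_{r,R}}|\nabla w|^2\ud x=2\pi z^2\log\frac Rr+\int_{A_{r,R}}|\nabla\varphi|^2\ud x,\label{dir}\\
-\frac12\int_{A_{r,R}}j(w)\cdot\nabla^\perp\phi\ud x=\pi z\qquad\text{for radial $\phi\in C_c^\infty(B_R)$ with $\phi=1$ near $\overline B_r$.}\label{deg}
\end{gather}
By Rellich's theorem, integrals of $j(v)$ against bounded fields with compact support are continuous under weak $H^1_{\rm loc}$ convergence of $v$. In particular, so is the degree.

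\medskip\noindent{\bf Periodic homogenization.}
For $s\in\Su$ and $\xi\in\R^2$ let
\[
\Tf(s,s^\perp\otimes\xi):=\lim_{T\to\infty}\inf\Bigl\{\frac1{T^2}\int_{(0,T)^2}f\bigl(y,s^\perp\otimes(\xi+\nabla\varphi)\bigr)\ud y:\ \varphi\in W_0^{1,\infty}((0,T)^2)\Bigr\},
\]
and set $\Fh(w;U):=\int_U\Tf(w,\nabla w)\ud x$ for $w\in H^1(U;\Su)$. The density $\Tf$ inherits from $f$ the homogeneity and the bounds with constants $\alpha,\beta$. Hence $\Fh$ is invariant under dilations.

\begin{theorem}\label{thm:hom}
Let $U\subset\R^2$ be a bounded Lipschitz open set, and consider $\Gamma$-limits in $L^2(U)$ as $\eta\to0$.
\begin{itemize}
\item[(a)] {\rm\cite[Theorem 1.1]{BM}} On $H^1(U;\Su)$, the functionals $F_\eta(\cdot;U)$ $\Gamma$-converge to $\Fh(\cdot;U)$.
\item[(b)] {\rm\cite[Chapter 14]{BD}} On $H^1(U)$, the functionals $\int_Ua(x/\eta)|\nabla u|^2\ud x$ $\Gamma$-converge to $\int_U\langle\ho\nabla u,\nabla u\rangle\ud x$. For isotropic $f$ one has $\Tf(s,s^\perp\otimes\xi)=\langle\ho\xi,\xi\rangle$.
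\end{itemize}
\end{theorem}

If $|w|=1$, then $\nabla w=w^\perp\otimes j(w)$. For isotropic $f$ we therefore have
\begin{equation}\label{iso}
\Fh(w;U)=\sum_{k=1}^2\int_U\langle\ho\nabla w^k,\nabla w^k\rangle\ud x .
\end{equation}
Now let $V_\eta\weakly V$ in $H^1(U;\R^2)$ with $|V|=1$. By (a), or by (b) applied to each component,
\begin{equation}\label{homlb}
\liminf_{\eta\to0}F_\eta(V_\eta;U)\ge\Fh(V;U)\qquad\text{if $|V_\eta|=1$ or if $f$ is isotropic.}
\end{equation}

\section{The effective energy of a singularity}\label{sec:eff}

Following \cite{ABCDP}, for $z\in\Z$ and $R>1$ we define
\begin{gather*}
\psi_R(z):=\frac1{\log R}\inf\bigl\{\Fh(w;A_{1,R}):\ w\in H^1(A_{1,R};\Su),\ \deg w=z\bigr\},\\
\psi(z):=\lim_{R\to\infty}\psi_R(z),\qquad\Psi(z):=\inf\Bigl\{\sum_{l=1}^n\psi(z_l):\ n\ge1,\ z_l\in\Z,\ \sum_{l=1}^nz_l=z\Bigr\}.
\end{gather*}

\begin{proposition}\label{prop:psi}
The limit $\psi(z)$ exists, and $\psi_R(z)\le\psi(z)\le2\pi\beta z^2$ for all $R>1$. If $f$ is isotropic, then $\psi(z)=2\pi\sqrt{\det\ho}\,z^2$, and hence $\Psi(z)=2\pi\sqrt{\det\ho}\,|z|$.
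\end{proposition}

\begin{proof}
The competitor $e^{iz\theta}$ gives $\psi_R(z)\le2\pi\beta z^2$. If $R^k\le R'<R^{k+1}$, then $A_{1,R'}$ contains $k$ disjoint dilates of $A_{1,R}$, so that $\psi_{R'}(z)\ge\frac k{k+1}\psi_R(z)$. Hence the limit exists and equals $\sup_R\psi_R(z)$.

In the isotropic case, the substitution $x=(\ho)^{1/2}y$ turns \eqref{iso} on $A_{1,R}$ into $\sqrt{\det\ho}$ times the Dirichlet integral on an elliptic annulus, and it preserves the degree. For large $R$ this annulus contains $A_{1/\sqrt\alpha,R/\sqrt\beta}$ and is contained in $A_{1/\sqrt\beta,R/\sqrt\alpha}$. By \eqref{dir}, the least Dirichlet integral on it is $2\pi z^2\log R+O(1)$.
\end{proof}

\section{Asymptotic analysis on annuli}\label{sec:ann}

In this section we construct a single vortex of almost optimal energy. We first fix the boundary values on one annulus, by De Giorgi's averaging argument.

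\begin{lemma}\label{lem:ann}
Let $z\in\Z$, let $n\ge2$ be an integer, and let $R=2^{n^2}$. There is $\eta_0>0$ such that for each $\eta\le\eta_0$ some $w\in H^1(A_{1,R};\Su)$ satisfies $w=e^{iz\theta}$ on $\partial A_{1,R}$ and
\[
F_\eta(w;A_{1,R})\le\Bigl(\psi(z)+\frac Cn\Bigr)\log R,\qquad C=C(\alpha,\beta,z).
\]
\end{lemma}

\begin{proof}
Take a recovery sequence, given by Theorem \ref{thm:hom}(a), for an almost minimizer in the definition of $\psi_R(z)$. It converges weakly in $H^1$, so its degree is eventually $z$. For small $\eta$ we thus have $w=e^{i(z\theta+\varphi)}$ with $F_\eta(w;A_{1,R})\le\psi(z)\log R+1$. By \eqref{dir}, $\int|\nabla\varphi|^2\le Cn^2$.

One of the $n$ innermost dyadic annuli, say $D=A_{2^k,2^{k+1}}$, then satisfies $\int_D|\nabla\varphi|^2\le Cn$. Choose $b\in2\pi\Z$ within $\pi$ of the mean of $\varphi$ on $D$. Replace $\varphi$ by $b+\zeta(\varphi-b)$, where $\zeta$ vanishes in $B_{2^k}$, equals $1$ outside $B_{2^{k+1}}$, and is affine in $|x|$ on $D$. By Poincar\'e's inequality on $D$ and \eqref{dir}, the new map has energy at most $Cn$ in $A_{1,2^{k+1}}$. It equals $e^{iz\theta}$ on $\partial B_1$, and it is unchanged outside $B_{2^{k+1}}$. We do the same in the $n$ outermost dyadic annuli. The energy has increased by at most $Cn\le C(\log R)/n$.
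\end{proof}

\begin{proposition}\label{prop:one}
Let $y_0$ be a Lebesgue point of $a$ if $\lambda<1$, and let $y_0=0$ if $\lambda=1$. For $z\in\Z$ and $\rho>0$ there are $w_\e\in H^1(A_{\e,\rho};\Su)$, equal to $e^{iz\theta}$ on $\partial A_{\e,\rho}$, such that
\[
\limsup_{\e\to0}\frac1L\int_{A_{\e,\rho}}f\Bigl(y_0+\frac x\delta,\nabla w_\e\Bigr)\ud x\le\lambda\psi(z)+2\pi(1-\lambda)a(y_0)z^2 .
\]
\end{proposition}

\begin{proof}
Translating $a$ does not change $\ho$, so we may assume that $y_0=0$. Fix $n$, and take $R$ and $\eta_0$ from Lemma \ref{lem:ann}. Set $r_k:=\rho R^{-k}$, and let $m$ be the largest integer with $r_m\ge\max\{\e,\delta/\eta_0\}$. Then
\[
m\log R=\lambda L+o(L),\qquad\log(r_m/\e)=(1-\lambda)L+o(L).
\]
On $A_{r_k,r_{k-1}}$, for $1\le k\le m$, we use the rescaled map of Lemma \ref{lem:ann} with $\eta=\delta/r_k\le\eta_0$. The traces match, and by \eqref{scal} the total energy is at most $(\psi(z)+C/n)(\lambda L+o(L))$.

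On $A_{\e,r_m}$ we use $e^{iz\theta}$. If $\lambda=1$, this costs $o(L)$. If $\lambda<1$, then $r_m/\delta$ is bounded and the cost is
\[
z^2\int_{A_{\e/\delta,\,r_m/\delta}}\frac{a(y)}{|y|^2}\ud y=2\pi a(0)z^2\log\frac{r_m}\e+o(L).
\]
Indeed, the domain of integration is covered by $O(L)$ dyadic annuli $A_{s/2,s}$ with $s\le C$. The error on each of them is at most $4z^2s^{-2}\int_{B_s}|a-a(0)|\ud y$, which is bounded and tends to $0$ with $s$. Finally we let $n\to\infty$ by a diagonal argument.
\end{proof}

\section{The choice of a mollification radius}\label{sec:moll}

In Section \ref{sec:proofs} both models will be reduced to maps $v\in H^1(\Om;\R^2)$ satisfying
\begin{equation}\label{bound}
|v|\le1,\qquad\int_\Om|\nabla v|^2+\frac{(1-|v|)^2}{\e^2}\ud x\le KL
\end{equation}
for a constant $K$. The next result shows that such maps have a bounded number of vortices, up to an error which is almost of order $\e$.

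\begin{proposition}\label{prop:moll}
Let $0<p<1$. There is $C=C(\Om,K,p)$ such that, for small $\e$ and every $v$ satisfying \eqref{bound}, some $\nu\in X(\Om)$ satisfies
\[
|\nu|(\Om)\le C,\qquad\|Jv-\pi\nu\|_\flt\le C\e^p\sqrt L .
\]
\end{proposition}

\begin{proof}
{\it Step 1: the radius.}
Extend $v$ to a map in $H^1(\R^2;\R^2)$ and project it onto the closed unit disc, so that $|v|\le1$ and $\int_{\R^2}|\nabla v|^2\le CL$. Let $\omega\in C_c^\infty(\R^2)$ be a radial probability density, and set $v_r:=v*r^{-2}\omega(\cdot/r)$. Then $|v_r|\le1$, $|\nabla v_r|\le C/r$ and $\|\nabla v_r\|_2\le\|\nabla v\|_2$. Since $\omega$ is even, $|1-\widehat\omega(\xi)|\le C\min\{1,|\xi|^2\}$. Plancherel's theorem gives
\[
\int_0^\infty\frac{\|v-v_r\|_2^2}{r^2}\,\frac{\ud r}r\le C\int_{\R^2}|\widehat v(\xi)|^2\int_0^\infty\min\{1,r^4|\xi|^4\}\frac{\ud r}{r^3}\ud\xi=C\|\nabla v\|_2^2\le CL .
\]
The interval $(\e^{(1+p)/2},\e^p)$ has measure $(1-p)L/2$ with respect to $\ud r/r$. It therefore contains an $r$ with $\|v-v_r\|_2\le Cr$. We fix this $r$. Since $\e\sqrt L\le r$, \eqref{bound} yields
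\begin{equation}\label{pot}
\int_\Om(1-|v_r|)^2\ud x\le Cr^2 .
\end{equation}

{\it Step 2: the bad discs.}
Let $Z:=\{x\in\Om:|v_r(x)|\le1/2\}$, and let $y_1,\dots,y_N$ be a maximal family of points of $Z$ at mutual distance at least $r$. For small $c$ the sets $\Om\cap B_{cr}(y_l)$ are disjoint, and $|v_r|\le3/4$ on them. Each has area at least $c'r^2$, because $\Om$ is Lipschitz. Hence $N\le C$ by \eqref{pot}. By maximality, $Z\subset G:=\bigcup_lB_r(y_l)$.

{\it Step 3: the measure.}
Set $u:=v_r/\max\{|v_r|,1/2\}$. Then $|u-v_r|\le1-|v_r|$, so that $\|u-v\|_{L^2(\Om)}\le Cr$. Moreover $|\nabla u|\le2|\nabla v_r|$. By \eqref{stab},
\begin{equation}\label{uv}
\|Ju-Jv\|_\flt\le Cr\sqrt L .
\end{equation}
Almost everywhere, $Ju=4\,\mathbf 1_{\{|v_r|<1/2\}}Jv_r$. Thus $Ju$ vanishes in $\Om\setminus G$, and $\int_\Om|Ju|\le Cr^{-2}|G|\le C$.

Each connected component $U$ of $G$ has diameter at most $2Nr$. If $\overline U\subset\Om$, then $|v_r|>1/2$ on $\partial U$, and the area formula gives
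\[
\int_UJu\ud x=4\int_{B_{1/2}}\deg(v_r,U,y)\ud y=\pi d_U,\qquad d_U:=\deg(v_r,U,0)\in\Z,
\]
where $\deg$ is the Brouwer degree. Pick a point $x_U$ in each such $U$, and set $\nu:=\sum_Ud_U\delta_{x_U}$. Then $\pi|\nu|(\Om)\le\int_\Om|Ju|\le C$.

Let $\phi$ be admissible for the flat norm, and extend it by zero. We have $|\phi-\phi(x_U)|\le2Nr$ on the components with $\overline U\subset\Om$. On the other components $|\phi|\le2Nr$, since $\phi$ vanishes somewhere in $\overline U$. Therefore $\|Ju-\pi\nu\|_\flt\le2Nr\int_\Om|Ju|\le Cr$. Together with \eqref{uv} and $r\le\e^p$, this proves the claim.
\end{proof}

\section{General $\Gamma$-liminf inequality}\label{sec:liminf}

We prove one lower bound for both models. The energy is not counted on a set $D_\e$ of \emph{cores}, which is empty in the Ginzburg-Landau case. We assume that $D_\e$ is a finite union of discs $\overline B_\e(y)$, that the doubled discs $B_{2\e}(y)$ are pairwise disjoint and contained in $\Om$, and that for each of them
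\begin{equation}\label{collar}
1+\int_{B_\e(y)}|\nabla v_\e|^2\ud x\le K\int_{A_{\e,2\e}(y)}|\nabla v_\e|^2\ud x .
\end{equation}

\begin{proposition}\label{prop:liminf}
Let $v_\e$ and $D_\e$ satisfy \eqref{bound} and \eqref{collar}, and let $Jv_\e\fla\pi\mu$ with $\mu\in X(\Om)$. Assume that $f$ is isotropic, or that $\lambda=1$ and $|v_\e|=1$ in $\Om\setminus D_\e$. Then
\[
\liminf_{\e\to0}\frac{F_\delta(v_\e;\Om\setminus D_\e)}L\ge\Fs_0(\mu).
\]
\end{proposition}

\begin{proof}
Write $E_\e(S):=F_\delta(v_\e;S\setminus D_\e)$ and $\mu=\sum_kz_k\delta_{x_k}$. We may assume that $\mu\ne0$ and that the lower limit is a limit. Fix $p\in(0,1)$, and let $\nu_\e$ be given by Proposition \ref{prop:moll}. Then $\nu_\e\fla\mu$. We pass to a subsequence along which \eqref{atoms} holds and the limits
\[
t_{lm}:=\lim_{\e\to0}\frac{\log|x^l_\e-x^m_\e|}{\log\e}\in[0,+\infty],\qquad l\ne m,
\]
exist.

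{\it Step 1: the average over the scales.}
Fix $R>1$ and set
\[
S_\e(t):=\bigl\{x\in\Om:\ \e^t<\dist(x,\{x_\e^1,\dots,x_\e^N\})<R\e^t\bigr\}.
\]
A given point belongs to $S_\e(t)$ for a set of $t$ of length at most $(\log R)/L$. By the theorems of Tonelli and Fatou,
\begin{equation}\label{fatou}
\lim_{\e\to0}\frac{E_\e(\Om)}L\ge\frac1{\log R}\int_0^p\liminf_{\e\to0}E_\e(S_\e(t))\ud t .
\end{equation}

Fix $t\in(0,p)$ different from $\lambda$ and from all the $t_{lm}$. Each ratio $|x^l_\e-x^m_\e|/\e^t$ tends to $0$ or to $+\infty$, and the first alternative partitions the indices into \emph{clusters}. The points of a cluster $I$ have a common limit, and we keep only the clusters for which this limit is an atom of $\mu$. Set $z_I:=\sum_{l\in I}d_l$. By \eqref{atoms},
\begin{equation}\label{sum}
\text{the $z_I$ of the clusters converging to $x_k$ add up to $z_k$.}
\end{equation}
Let $\xi^I_\e$ be one of the points $x^l_\e$ with $l\in I$. If $t<\lambda$, then $\delta/\e^t\to0$, and in this case we move $\xi^I_\e$ to a nearest point of $\delta\Z^2$. For small $\e$ the discs $B_{R\e^t}(\xi^I_\e)$ are disjoint and contained in $\Om$. We claim that $S^I_\e:=S_\e(t)\cap B_{R\e^t}(\xi^I_\e)$ satisfies
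\begin{equation}\label{claim}
\frac1{\log R}\liminf_{\e\to0}E_\e(S^I_\e)\ge
\begin{cases}\psi_R(z_I)&\text{if }t<\lambda,\\ 2\pi a_0z_I^2&\text{if }t>\lambda.\end{cases}
\end{equation}

Assume the claim and insert it in \eqref{fatou}. The clusters do not depend on $R$ and change at only finitely many values of $t$, so we may let $R\to\infty$ under the integral. By \eqref{sum}, we have $\sum_I\psi(z_I)\ge\sum_k\Psi(z_k)$ and $\sum_Iz_I^2\ge|\mu|(\Om)$. Hence
\[
\lim_{\e\to0}\frac{E_\e(\Om)}L\ge\min\{\lambda,p\}\sum_k\Psi(z_k)+2\pi(p-\lambda)_+\,a_0|\mu|(\Om),
\]
and the proposition follows as $p\to1$.

{\it Step 2: blow-up.}
To prove \eqref{claim}, we may pass to a subsequence along which $E_\e(S^I_\e)$ converges to its lower limit, and assume that this limit is finite. We use the variable $y=(x-\xi^I_\e)/\e^t$ and set $V_\e(y):=v_\e(x)$. In this variable the points of $I$ tend to $0$ and the other points $x^l_\e$ tend to infinity. Thus $S^I_\e$ eventually contains any given compact subset of $A_{1,R}$.

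Call a core \emph{inner} if its doubled disc lies in $S^I_\e$. By \eqref{collar}, the number of inner cores and the Dirichlet integral of $v_\e$ on their union are at most $KE_\e(S^I_\e)/\alpha\le C$. The rescaled cores have radius $\e^{1-t}\to0$, so all those meeting a given compact subset of $A_{1,R}$ are eventually inner. Consequently, along a subsequence:
\begin{itemize}
\item $V_\e\weakly V$ in $H^1_{\rm loc}(A_{1,R};\R^2)$, with $V\in H^1(A_{1,R};\R^2)$;
\item there is a finite set $P$, made of the limits of the inner cores, such that each compact subset of $A_{1,R}\setminus P$ eventually meets no core.
\end{itemize}
By \eqref{bound} we have $\int_{B_R}(1-|V_\e|)^2\le K\e^{2-2t}L\to0$, so $|V|=1$.

Take $\phi$ as in \eqref{deg} with $r=1$. As a function of $x$, it has Lipschitz norm at most $C\e^{-t}$, and eventually its integral against $\nu_\e$ equals $z_I$. By \eqref{curl} and Proposition \ref{prop:moll},
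\[
-\frac12\int j(V_\e)\cdot\nabla^\perp\phi\ud y=\int\phi\,JV_\e\ud y=\pi z_I+O\bigl(\e^{p-t}\sqrt L\bigr).
\]
Since $\nabla\phi$ has compact support in $A_{1,R}$, we can pass to the limit, and \eqref{deg} gives $\deg V=z_I$.

{\it Step 3: the energy of the limit.}
Let $U$ be a smooth open set compactly contained in $A_{1,R}\setminus P$. If $t<\lambda$, then \eqref{scal} and \eqref{homlb} give
\[
\lim_{\e\to0}E_\e(S^I_\e)\ge\liminf_{\e\to0}F_{\delta/\e^t}(V_\e;U)\ge\Fh(V;U).
\]
If $t>\lambda$, then $f$ is isotropic. Since $a\ge a_0$ a.e., weak lower semicontinuity gives
\[
\lim_{\e\to0}E_\e(S^I_\e)\ge a_0\int_U|\nabla V|^2\ud y .
\]
We let $U$ increase to $A_{1,R}\setminus P$. As $\deg V=z_I$, \eqref{claim} follows from the definition of $\psi_R$ in the first case, and from \eqref{dir} in the second.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In proving the $\Gamma$-liminf inequalities we may pass to a subsequence and assume that the energy is at most $CL$.

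\subsection{The core-radius approach}

\begin{proof}[Proof of Theorem \ref{thm:cr}(i) and (ii)]
Let $w_\e$ be admissible for $\Fs_\e(\mu_\e)$, with energy at most $\Fs_\e(\mu_\e)+1\le CL$. Let $D_\e:=\Om\setminus\Om_\e(\mu_\e)$. We extend $w_\e$ to $v_\e\in H^1(\Om;\R^2)$ by setting, for each atom $y$ of $\mu_\e$,
\[
v_\e(y+x):=\Bigl(\frac{2|x|}\e-1\Bigr)_+w_\e\Bigl(y+\frac{\e^2x}{|x|^2}\Bigr)\qquad\text{for }|x|<\e .
\]
Inversion preserves the Dirichlet integral, so
\[
\int_{B_\e(y)}|\nabla v_\e|^2\ud x\le3\pi+\int_{A_{\e,2\e}(y)}|\nabla w_\e|^2\ud x .
\]
The last integral is at least $2\pi\log2$ by \eqref{dir}, which proves \eqref{collar}. Summing \eqref{collar} over the cores, we see that there are at most $CL$ of them and that \eqref{bound} holds.

The Jacobian $Jv_\e$ vanishes outside $D_\e$. By \eqref{curl} and \eqref{deg}, its integral over $B_\e(y)$ is $\pi\mu_\e(\{y\})$. Hence
\[
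\|Jv_\e-\pi\mu_\e\|_\flt\le\e\int_\Om|Jv_\e|\ud x\le C\e L\to0 .
\]
Now (i) follows from Proposition \ref{prop:moll} and \eqref{atoms}, and (ii) follows from Proposition \ref{prop:liminf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cr}(iii)]
Let $\mu=\sum_kz_k\delta_{x_k}$, and take $\rho>0$ such that the discs $B_{3\rho}(x_k)$ are disjoint and contained in $\Om$. Let $y_0$ be as in Proposition \ref{prop:one}, and choose $x_{k,\e}\in\delta(y_0+\Z^2)$ within distance $\delta$ of $x_k$. Then $\mu_\e:=\sum_kz_k\delta_{x_{k,\e}}$ belongs to $X_\e(\Om)$ for small $\e$, and $\mu_\e\fla\mu$.

Set $g_k(x):=\bigl((x-x_{k,\e})/|x-x_{k,\e}|\bigr)^{z_k}$. In $B_{2\rho}(x_{k,\e})$ the product $\prod_lg_l$ has the form $g_ke^{i\varphi_k}$, with $\varphi_k$ bounded in $C^1$ uniformly in $\e$. Cutting off each $\varphi_k$, we obtain an $\Su$-valued map which equals $g_k$ in $B_\rho(x_{k,\e})$ and has uniformly bounded gradient outside these discs. In $A_{\e,\rho}(x_{k,\e})$ we replace it by the translate of the map of Proposition \ref{prop:one}. The resulting map $w_\e$ is admissible for $\Fs_\e(\mu_\e)$, and
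\begin{equation}\label{ub}
\limsup_{\e\to0}\frac{F_\delta(w_\e;\Om_\e(\mu_\e))}L\le\sum_k\bigl(\lambda\psi(z_k)+2\pi(1-\lambda)a(y_0)z_k^2\bigr).
\end{equation}
Thus the $\Gamma$-limsup at $\mu$ is at most the right-hand side of \eqref{ub}. If $\lambda<1$, we can replace $a(y_0)$ by $a_0$ in this bound, since almost every point is a Lebesgue point.

Flat convergence comes from a norm. By the usual diagonal argument, the $\Gamma$-limsup is therefore lower semicontinuous and is attained by some sequence. An atom $z\delta_x$ is a flat limit of measures $\sum_lz_l'\delta_{x_l'}$ with distinct $x_l'\to x$, for any decomposition $z=\sum_lz'_l$. If $\lambda=1$, we take the infimum over all decompositions of each $z_k$. If $f$ is isotropic, we decompose $z_k$ into $|z_k|$ terms of modulus one. In both cases the bound becomes $\Fs_0(\mu)$.
\end{proof}

\subsection{The Ginzburg-Landau model}

Here $f(y,M)=a(y)|M|^2$, so that $\Fs_0(\mu)=c_\lambda|\mu|(\Om)$.

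\begin{proof}[Proof of Theorem \ref{thm:gl}(i) and (ii)]
Let $\GL(v_\e)\le CL$, and set $u_\e:=v_\e/\max\{1,|v_\e|\}$. Then $|\nabla u_\e|\le|\nabla v_\e|$ and $(1-|u_\e|)^2\le CW(|v_\e|)$. Hence $u_\e$ satisfies \eqref{bound}, and $F_\delta(u_\e;\Om)\le\GL(v_\e)$.

To compare the Jacobians, note that $|v_\e-u_\e|\le C\sqrt{W(|v_\e|)}+h$, where $h:=(|v_\e|-2)_+$. The set $\{h>0\}$ has area at most $C\e^2L$. The embedding $W^{1,1}(\Om)\subset L^2(\Om)$ and H\"older's inequality give
\[
\|h\|_2\le C\|h\|_{W^{1,1}}\le C\e\sqrt L\,\bigl(\|h\|_2+\|\nabla v_\e\|_2\bigr),
\]
so that $\|h\|_2\le C\e L$. Therefore $\|v_\e-u_\e\|_2\le C\e L$, and $\|Jv_\e-Ju_\e\|_\flt\to0$ by \eqref{stab}. Now (i) follows from Proposition \ref{prop:moll} and \eqref{atoms}, and (ii) follows from Proposition \ref{prop:liminf} applied to $u_\e$ with $D_\e=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gl}(iii)]
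The map $w_\e$ in \eqref{ub} equals $g_k$ on $\partial B_\e(x_{k,\e})$. We extend it to $v_\e\in H^1(\Om;\R^2)$ by setting $v_\e(x):=\e^{-1}|x-x_{k,\e}|\,g_k(x)$ in $B_\e(x_{k,\e})$. Each core contributes $O(1)$ to $\GL(v_\e)$, and the potential vanishes elsewhere. Moreover,
\[
Jv_\e=\sum_k\frac{z_k}{\e^2}\,\mathbf 1_{B_\e(x_{k,\e})}\fla\pi\mu .
\]
Thus the right-hand side of \eqref{ub} also bounds the $\Gamma$-limsup of $\GL/L$. Optimizing $y_0$ and splitting the atoms into unit vortices, as above, we obtain the bound $c_\lambda|\mu|(\Om)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABO} G. Alberti, S. Baldo, G. Orlandi, Variational convergence for functionals of Ginzburg-Landau type, \emph{Indiana Univ. Math. J.} {\bf 54} (2005), 1411--1472.

\bibitem{ABCDP} R. Alicandro, A. Braides, M. Cicalese, L. De Luca, A. Piatnitski, Topological singularities in periodic media: Ginzburg-Landau and core-radius approaches, \emph{Arch. Ration. Mech. Anal.} {\bf 243} (2022), 559--609. Numbering refers to arXiv:2012.12559.

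\bibitem{AB} L. Almeida, F. Bethuel, Topological methods for the Ginzburg-Landau equations, \emph{J. Math. Pures Appl.} {\bf 77} (1998), 1--49.

\bibitem{BM} J.-F. Babadjian, V. Millot, Homogenization of variational problems in manifold valued Sobolev spaces, \emph{ESAIM Control Optim. Calc. Var.} {\bf 16} (2010), 833--855.

\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein, \emph{Ginzburg-Landau Vortices}, Birkh\"auser, Boston, 1994.

\bibitem{BZ} F. Bethuel, X. Zheng, Density of smooth functions between two manifolds in Sobolev spaces, \emph{J. Funct. Anal.} {\bf 80} (1988), 60--75.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Lifting, degree, and distributional Jacobian revisited, \emph{Comm. Pure Appl. Math.} {\bf 58} (2005), 529--551.

\bibitem{B} A. Braides, \emph{A Game of Scales}, lecture notes, arXiv:2611.01142 (2026).

\bibitem{BB} A. Braides, G. C. Brusca, Asymptotic behavior of the capacity in two-dimensional heterogeneous media, \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} {\bf 34} (2023), 383--399.

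\bibitem{BD} A. Braides, A. Defranceschi, \emph{Homogenization of Multiple Integrals}, Oxford University Press, Oxford, 1998.

\bibitem{CGM} S. Conti, A. Garroni, S. M\"uller, Singular kernels, multiscale decomposition of microstructure, and dislocation models, \emph{Arch. Ration. Mech. Anal.} {\bf 199} (2011), 779--819.

\bibitem{J} R. L. Jerrard, Lower bounds for generalized Ginzburg-Landau functionals, \emph{SIAM J. Math. Anal.} {\bf 30} (1999), 721--746.

\bibitem{JS} R. L. Jerrard, H. M. Soner, The Jacobian and the Ginzburg-Landau energy, \emph{Calc. Var. Partial Differential Equations} {\bf 14} (2002), 151--191.

\bibitem{S} E. Sandier, Lower bounds for the energy of unit vector fields and applications, \emph{J. Funct. Anal.} {\bf 152} (1998), 379--403.

\bibitem{SS} E. Sandier, S. Serfaty, \emph{Vortices in the Magnetic Ginzburg-Landau Model}, Birkh\"auser, Boston, 2007.

\bibitem{St} M. Struwe, On the asymptotic behavior of minimizers of the Ginzburg-Landau model in 2 dimensions, \emph{Differential Integral Equations} {\bf 7} (1994), 1613--1624.

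\end{thebibliography}

\end{document}
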